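\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Pm}{\mathrm{Pm}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}

\begin{document}

\title[A Sweet--Parker bound for magnetic merging]{A Sweet--Parker bound for magnetic merging in the unforced MHD equations}
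\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sweet--Parker model predicts that opposite magnetic fields, pressed together by their own Lorentz force, merge in a time of order $\eta^{-1/2}$, where $\eta$ is the resistivity. We prove this prediction, as an upper bound on the time, for the unforced three-dimensional MHD equations around an insulating core. It holds for every smooth, compactly supported, axisymmetric datum with a toroidal field that is periodic and odd along the axis, and a swirl-free velocity with the matching symmetry. The datum is independent of $\eta$, has arbitrary size, and may be at rest. When the viscosity equals $\eta$, the flux through every material cross-section decays on the time scale $\eta^{-1/2}$, and a fixed fraction of the magnetic energy becomes heat. For larger viscosities we recover the known visco-resistive correction up to a logarithm. Without the core, hence without any boundary, we obtain the time scale $\eta^{-3/5}$.
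\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the three-dimensional incompressible magnetohydrodynamic equations
\begin{equation}\label{mhd}\tag{MHD}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla P=(b\cdot\nabla)b+\nu\Delta u,\\
\partial_t b+(u\cdot\nabla)b=(b\cdot\nabla)u+\eta\Delta b,\\
\dive u=\dive b=0,\\
u(0,\cdot)=u^\ini,\quad b(0,\cdot)=b^\ini,
\end{cases}
\end{equation}
for a velocity $u$, a magnetic field $b$ and a total pressure $P$. The viscosity $\nu$ and the resistivity $\eta$ belong to $(0,\frac12]$, and $\Pm:=\nu/\eta$ is the magnetic Prandtl number.

When $\eta=0$, Alfv\'en's theorem says that the magnetic flux through a surface moving with the fluid is constant. When $\eta>0$, diffusion alone needs a time of order $1/\eta$ to change it appreciably. The basic explanation of why plasmas release their flux much sooner is due to Sweet \cite{Sweet} and Parker \cite{Parker}. The Lorentz force presses opposite fields together and expels the fluid between them. This maintains a current sheet of thickness $\eta^{1/2}$, in which the fields cancel in a time of order $\eta^{-1/2}$. With viscosity, the predicted time is $(1+\Pm)^{1/4}\eta^{-1/2}$, see \cite{PMW}. These are boundary layer arguments. They assume that the sheet forms and stays laminar, although thin sheets can be violently unstable \cite{LSC}.

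Rigorous examples of magnetic reconnection were first given in \cite{CCL}, on the diffusive time scale. Ciampa and Luc\`a \cite{CL} then constructed solutions with $\nu=0$ whose magnetic field loses its zeros in a time of order $|\ln\eta|\,\eta^{-1/2}$, and randomly forced viscous solutions for which the time is $|\ln\eta|$. We also mention \cite{ED}, on enhanced dissipation of small perturbations of a sheared field, and \cite{CH}, on reconnection caused by electron inertia. The examples in \cite{CL} differ from the Sweet--Parker scenario in two respects:
\begin{itemize}
\item[$i)$] up to a very small error, the field is a passive scalar stirred by a flow chosen in advance, and the exponent $\frac12$ is the enhanced dissipation exponent of that flow;
\item[$ii)$] the datum, and the size of the allowed perturbations, depend on $\eta$.
\end{itemize}

Our purpose is to prove the Sweet--Parker bound when the field itself drives the flow, for all data in a symmetry class. We know of no earlier result of this kind. Let $(r,\theta,z)$ be cylindrical coordinates. We work in $\mathcal D_0:=\R^2\times(\R/2\Z)$, or in $\mathcal D_a:=\mathcal D_0\cap\{r>a\}$ with $a>0$. In the second case the core $\{r\le a\}$ is slippery and insulating:
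\[
u\cdot n=0,\qquad \curl u\times n=0,\qquad b\times n=0\qquad\text{on }\{r=a\}.
\]

\begin{defn}\label{def:adm}
A pair $(u^\ini,b^\ini)$ of smooth, divergence-free vector fields with compact support in $\mathcal D_a$ is \emph{admissible} if it has the form
\begin{equation}\label{form}
u=u_r(r,z)e_r+u_z(r,z)e_z,\qquad b=B(r,z)e_\theta,
\end{equation}
with $u_r$ even in $z$, and $u_z$ and $B$ odd in $z$.
\end{defn}

The model example is a periodic stack of flux rings of alternating polarity in a fluid at rest. Admissible data generate global smooth solutions with the same symmetries, and the field reverses across the planes $z=0$ and $z=1$. We use the cell $Q:=(a,\infty)\times(0,1)$ with the measure $\mathrm dm:=r\de r\de z$, and we write $\|\cdot\|_p$ for the norm of $L^p(Q,m)$, with $\|\cdot\|:=\|\cdot\|_2$. The relevant unknown is
\[
\Pi:=B/r ,
\]
because the flux through a set $\Sigma\subset Q$ is $\int_\Sigma\Pi\de m$. For $\eta=0$ the function $\Pi$ is transported and $\|\Pi(t)\|$ is constant. Under diffusion alone, $\|\Pi(t)\|^2$ changes by $O(\eta t)$. Finally, we set
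\[
\Lambda:=1+\big|\Pm-\Pm^{-1}\big|\,\ln\frac1{\nu\eta},
\]
so that $\Lambda=1$ when $\nu=\eta$. Our main result is the following.

\begin{thmA}[Sweet--Parker bound]
Let $a>0$ and let $(u^\ini,b^\ini)$ be admissible. There is a constant $C$, independent of $\nu$ and $\eta$, such that
\begin{equation}\label{A1}
\sup_{t>0}\,t\,\|\Pi(t)\|^2\le\int_0^\infty\|\Pi(t)\|^2\de t\le C\tau,\qquad \tau:=\frac{\Lambda^{1/2}}{(\nu\eta)^{1/4}} .
\end{equation}
If $\nu=\eta$, then $\tau=\eta^{-1/2}$ and, more precisely,
\begin{equation}\label{A2}
\int_0^\infty\|\Pi(t)\|^2\de t\le\Big\|\frac{\curl u^\ini}{r}\Big\|_1+
\left(\frac{\|\Pi^\ini\|_1\,\|\Pi^\ini\|\,\big(\|u^\ini\|^2+\|b^\ini\|^2\big)^{1/2}}{a\,\eta}\right)^{1/2}.
\end{equation}
\end{thmA}

For all $\nu\ge\eta$ we have $\tau\le2\,\Pm^{1/4}\eta^{-1/2}|\ln\eta|^{1/2}$, which is the law of \cite{PMW} up to the logarithm. For $\nu\le\eta$ we still have $\tau\ll1/\eta$ as long as $\nu\gg\eta^{5/3}|\ln\eta|^{2/3}$. In physical terms, Theorem A gives the following.

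\begin{cor}\label{cor}
In the setting of Theorem A, let $X_t$ be the flow of $u$.
\begin{itemize}
\item[$i)$] For every measurable $\Sigma\subset Q$, the unsigned flux through $\Sigma$, and the one through $X_t(\Sigma)$, are at most $C\,(m(\Sigma)\,\tau/t)^{1/2}$ at time $t$.
\item[$ii)$] If $b^\ini$ is supported in $\{r\le R\}$, then the Ohmic heat satisfies
\[
\eta\int_0^t\|\curl b(t')\|^2\de t'\ge\frac{a^2}{R^2}\cdot\frac12\|b^\ini\|^2-C\,\frac\tau t .
\]
\end{itemize}
\end{cor}

Thus the fluid that carried the rings loses all of its flux on the time scale $\tau$. If $\nu=\eta$ and $b^\ini\neq0$, the mean of $\|\curl b\|^2$ over a time interval of order $\tau$ is at least $c\,\eta^{-1/2}$. This is the value for a sheet of thickness $\eta^{1/2}$.

We now describe the proof for $\nu=\eta$. It never constructs the sheet, so it does not need the sheet to be stable. Let $\Omega:=(\curl u)_\theta/r$.
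\begin{itemize}
\item The moment $\int(2z-1)\Omega\de m$ measures the outflow along the two planes and the flow along $r=a$. Apart from viscous terms, it grows at a rate of at least $2\|\Pi\|^2$. The magnetic tension and the inertia contribute with the same sign.
\item Viscosity can offset this growth by absorbing vorticity on $\partial Q$. The absorption involves the trace of $\nabla\Omega$, which the energy inequality does not control.
\item However, $\Omega$ and $\Pi$ solve the same drift-diffusion equation, except for a source that contains a factor $\Pi$. Hence, for every $K>0$, the function $(\Omega^2+K^2\Pi^2)^{1/2}$ is a subsolution, up to a source of size $K^{-1}|\Omega|\,|\partial_z\Pi|$.
\item The total absorbed vorticity is therefore at most of order $1+K+(K\eta)^{-1}$. The best choice is $K=\eta^{-1/2}$.
\end{itemize}
The inertial part of the first step is the formula of Egamberganov and Yao \cite{EY} for the vertical moment of swirl-free Euler flows, whose monotonicity was found by Choi and Jeong \cite{CJ}. Growth of circulation along symmetry lines was used by Kiselev, Park and Yao \cite{KPY} to create small scales in the Boussinesq equations. The third step is in the spirit of Kato's inequality \cite{Kato} and of the general relative entropy method \cite{MMP}. Its use to bound absorbed vorticity by magnetic flux appears to be new.

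The core enters through the inequality $|\Omega|\le|\curl u|/a$. It can be removed at the price of a larger exponent.

\begin{thmB}[No boundary]
Let $a=0$ and let $(u^\ini,b^\ini)$ be admissible. There is a constant $C$, independent of $\nu$ and $\eta$, such that
\begin{equation}\label{B1}
\|\Pi(t)\|^2\le C\Big(\frac\tau t\Big)^{5/6}\quad\text{for }0<t\le\frac1\eta,\qquad \tau:=\frac{\Lambda^{2/5}}{\nu^{1/5}\eta^{2/5}} .
\end{equation}
In particular $\tau=\eta^{-3/5}$ if $\nu=\eta$.
\end{thmB}

The norm $\|\Pi\|$ can decay in two ways, and both are forbidden in ideal MHD. The total unsigned flux $\Phi(t):=\|\Pi(t)\|_1$ may be annihilated, or it may be diluted into the surrounding fluid. Our last result shows that a fixed amount of flux is annihilated, unless the field decays even faster than the theorems above assert.

\begin{thmC}[Annihilation of flux]
Let $\nu=\eta$ and let $(u^\ini,b^\ini)$ be admissible. Let $\tau=\eta^{-1/2}$ if $a>0$ and $\tau=\eta^{-3/5}$ if $a=0$. For all $\vartheta,\delta>0$ there are $c,\eta_0>0$ such that, for every $\eta<\eta_0$,
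\[
\text{either}\qquad \|\Pi(\vartheta\tau)\|\le\delta\qquad\text{or}\qquad \Phi(2\vartheta\tau)\le\Phi(0)-c .
\]
\end{thmC}

Let us state the limits of these results. They are upper bounds on the merging time. We do not prove that the bounds are attained, nor that reconnection is fast. The exponent $\frac12$ is obtained only with the core, into which part of the flux may diffuse. We need $\nu>0$. Finally, as in \cite{Parker}, we measure merging by the flux. The field lines remain circles, and we claim no change of topology in the sense of \cite[Definition 1.1]{CL}.

\subsection*{Outline of the paper.} Section \ref{sec:prel} contains the reduced equations and their dissipation identities. In Section \ref{sec:virial} we prove the virial identity and the comparison between vorticity and flux. Section \ref{sec:merging} contains the proofs of Theorems A and B, and Section \ref{sec:ann} that of Theorem C.

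\section{Preliminaries}\label{sec:prel}

Here we set the notation and collect the basic a priori bounds.

\subsection{The reduced equations}
An integral with no domain and no measure is taken over $Q$ with respect to $m$. We denote by $\Gamma$ the part of $\partial Q$ formed by the lines $z=0$ and $z=1$ and, if $a>0$, by the segment $r=a$. Constants $C$ depend only on $a$ and on the datum. We set
\[
A:=\|\Pi^\ini\|_\infty,\qquad E:=\|u^\ini\|^2+\|b^\ini\|^2,\qquad \omega:=\partial_zu_r-\partial_ru_z=r\Omega,
\]
and, with $\nabla=(\partial_r,\partial_z)$,
\[
D:=\partial_t+u_r\partial_r+u_z\partial_z,\qquad \Div V:=\partial_rV_r+\frac3rV_r+\partial_zV_z,\qquad L:=\Div\nabla .
\]
For fields of the form \eqref{form} we have $(b\cdot\nabla)b=-(B^2/r)e_r$, and \eqref{mhd} gives
\begin{equation}\label{red}
D\Omega=\nu L\Omega-\partial_z(\Pi^2),\qquad D\Pi=\eta L\Pi,\qquad \Omega=\Pi=0\ \text{ on }\Gamma .
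\end{equation}
The conditions on $z=0$ and $z=1$ follow from oddness and periodicity. The velocity is tangent to $\partial Q$ and satisfies $\partial_r(ru_r)+\partial_z(ru_z)=0$, so its flow preserves $m$. When $a=0$, the functions $\Omega$ and $\Pi$ are smooth up to the axis.

We will use the following integration by parts. Let $\chi$ and $F$ be smooth, with $\chi$ of polynomial growth and $F$ rapidly decaying. Suppose that on $\Gamma$ either $\chi=F=0$, or $F=0$ and $\nabla F=0$. Then
\begin{equation}\label{ibp}
\int\chi\,LF=\int F\Big(\partial_r^2\chi-\frac1r\partial_r\chi+\partial_z^2\chi\Big)-2\int_0^1(\chi F)(a,z)\de z ,
\end{equation}
and the last term vanishes if $a>0$.

\subsection{Dissipation identities}
The energy identity for \eqref{mhd} reads
\begin{equation}\label{energy}
\|u(t)\|^2+\|B(t)\|^2+2\int_0^t\big(\nu\|\omega\|^2+\eta\|\curl b\|^2\big)\de t'=E,\qquad \|\curl b\|=\|r\nabla\Pi\| .
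\end{equation}
Let $\beta$ be smooth and convex with $\beta(0)=\beta'(0)=0$. By \eqref{red} and \eqref{ibp} with $\chi=1$,
\begin{equation}\label{casimir}
\ddt\int\beta(\Pi)+\eta\int\beta''(\Pi)|\nabla\Pi|^2\le0,\qquad\text{with equality if }a>0 .
\end{equation}
Hence every norm $\|\Pi(t)\|_p$, $1\le p\le\infty$, is nonincreasing. In particular $|\Pi|\le A$, and
\begin{equation}\label{budgets}
\int_0^\infty\|\omega\|^2\de t\le\frac E{2\nu},\qquad \int_0^\infty\|\nabla\Pi\|^2\de t\le\frac{\|\Pi^\ini\|^2}{2\eta}.
\end{equation}

Global regularity for solutions of the form \eqref{form} is due to Lei \cite{Lei} on $\R^3$; see \cite{AS} for the slip condition outside a cylinder. We recall why it holds here. The local strong solution is unique, so it keeps the symmetries. Testing the first equation in \eqref{red} with $\Omega$ gives
\begin{equation}\label{OmL2}
\|\Omega(t)\|^2\le\|\Omega^\ini\|^2+\frac{A^2\|\Pi^\ini\|^2}{2\nu}\,t .
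\end{equation}
Testing it with $r^2\Omega$ gives
\[
\frac12\ddt\|\omega\|^2+\nu\big(\|\nabla\omega\|^2+\|\Omega\|^2\big)\le\|u\|_3\|\Omega\|\,\|\omega\|_6+A\|B\|\,\|\partial_z\omega\| .
\]
By the Sobolev and Gr\"onwall inequalities, $u$ is bounded in $H^1$ on bounded time intervals. The linear equation for $b$ then has subcritical coefficients, and the solution is global and smooth. Weighted energy estimates in \eqref{red} show that $\Omega$, $\Pi$ and their derivatives decay faster than any power of $r$, locally uniformly in time. The same holds for $u$, whose stream function solves a Dirichlet problem in the strip $Q$. We use this decay only to justify integrations by parts.

We also need a regularization of $|\Pi|$. For $\kappa>0$ set
\[
s:=\sqrt{\Pi^2+\kappa^2},\qquad w:=s-\kappa,\qquad I(t):=\int\frac{|\nabla\Pi|^2}{s}.
\]
Then $0\le w\le|\Pi|$ and $\nabla w=\Pi\nabla\Pi/s$. Since $\Pi^2=w(s+\kappa)\le2ws$, we have
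\begin{equation}\label{wprop}
|\nabla w|\le|\nabla\Pi|,\qquad |\nabla w|^2\le2w\,\frac{|\nabla\Pi|^2}{s},\qquad \partial_z(\Pi^2)=2(w+\kappa)\,\partial_zw .
\end{equation}

\begin{lem}\label{lem:entropy}
We have
\[
\int|\nabla w|\le I(t),\qquad \int_0^\infty I(t)\de t\le\frac{\Phi(0)}\eta\,\arsinh\frac A\kappa .
\]
\end{lem}

\begin{proof}
The function $v:=\int_0^\Pi(y^2+\kappa^2)^{-1/4}\de y$ vanishes on $z=0$ and satisfies $|v|\ge|\Pi|s^{-1/2}$. By Poincar\'e's inequality in $z$,
\[
\int\frac{\Pi^2}s\le\|v\|^2\le\|\partial_zv\|^2\le I .
\]
The first claim now follows from the Cauchy--Schwarz inequality. For the second, apply \eqref{casimir} with $\beta'(y)=\arsinh(y/\kappa)$. Then $\beta''(\Pi)=1/s$ and $0\le\beta(\Pi^\ini)\le|\Pi^\ini|\arsinh(A/\kappa)$.
\end{proof}

\section{Virial analysis}\label{sec:virial}

This section has two parts. In Subsection \ref{sub:vir} we show that the field forces a moment of the vorticity to grow. In Subsection \ref{sub:comp} we show that the vorticity available for this growth is limited by the magnetic flux.

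\subsection{The virial identity}\label{sub:vir}

\begin{lem}\label{lem:virial}
The function $Y:=(2z-1)\Omega$ satisfies $DY=\nu LY+G$, where
\[
G:=2u_z\Omega-4\nu\,\partial_z\Omega-(2z-1)\,\partial_z(\Pi^2)
\]
and
\begin{equation}\label{virial}
\int G=2\|\Pi\|^2+2\Big\|\frac{u_r}r\Big\|^2+\int_0^1u_z(a,z)^2\de z\ \ge\ 2\|\Pi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The equation follows from \eqref{red} and $LY=(2z-1)L\Omega+4\partial_z\Omega$. Since $\Omega$ and $\Pi$ vanish on $z=0$ and $z=1$,
\[
\int\partial_z\Omega=0,\qquad -\int(2z-1)\,\partial_z(\Pi^2)=2\|\Pi\|^2 .
\]
Incompressibility gives $\partial_zu_z=-\partial_ru_r-u_r/r$, and therefore
\[
u_z\,\omega=\partial_z(u_ru_z)+\frac{u_r^2}r+\frac12\partial_r\big(u_r^2-u_z^2\big).
\]
We integrate this identity with respect to $\mathrm dr\de z$, using $u_z=0$ on $z=0,1$ and $u_r=0$ on $r=a$. We obtain
\[
\int u_z\Omega=\Big\|\frac{u_r}r\Big\|^2+\frac12\int_0^1u_z(a,z)^2\de z .\qedhere
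\]
\end{proof}

\subsection{Comparison between vorticity and flux}\label{sub:comp}
Fix $K,\kappa>0$. For $\e\ge0$ set
\[
q:=Kw,\qquad N_\e:=\sqrt{\Omega^2+q^2+\e^2}.
\]

\begin{lem}\label{lem:sub}
For $\e>0$ there is a smooth vector field $V_\e$, with $|V_\e|\le K|\nabla w|$ and $|(V_\e)_r|\le K|\partial_rw|$, such that
\begin{equation}\label{sub}
DN_\e\le\nu LN_\e+(\eta-\nu)\Div V_\e+S,
\end{equation}
where
\[
S:=2\min\Big\{A,\frac{|\Omega|}K\Big\}|\partial_z\Pi|+2\kappa|\nabla w|+\frac{(\nu-\eta)^2}{2\nu}\,K\,\frac{|\nabla\Pi|^2}s .
\]
\end{lem}

\begin{proof}
We regard $N=N_\e$ as a convex function of $(\Omega,q)$ and denote its partial derivatives by subscripts. We have $0\le N_q\le1$ and $N_{qq}\le1/N$. Since $w$ is a convex function of $\Pi$, equation \eqref{red} gives $Dq\le\eta Lq$. Hence
\begin{align*}
DN&\le\nu N_\Omega L\Omega+\eta N_qLq-N_\Omega\,\partial_z(\Pi^2)\\
&=\Div\big(\nu N_\Omega\nabla\Omega+\eta N_q\nabla q\big)-\mathcal Q-N_\Omega\,\partial_z(\Pi^2),
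\end{align*}
where
\[
\mathcal Q:=\nu N_{\Omega\Omega}|\nabla\Omega|^2+(\nu+\eta)N_{\Omega q}\nabla\Omega\cdot\nabla q+\eta N_{qq}|\nabla q|^2 .
\]
The divergence term equals $\nu LN+(\eta-\nu)\Div V_\e$ with $V_\e:=N_q\nabla q$.

Next, put $\mu:=(\nu+\eta)/(2\nu)$. Then
\[
\mathcal Q=\nu\Big(N_{\Omega\Omega}|\nabla\Omega|^2+2\mu N_{\Omega q}\nabla\Omega\cdot\nabla q+\mu^2N_{qq}|\nabla q|^2\Big)-\frac{(\nu-\eta)^2}{4\nu}N_{qq}|\nabla q|^2 .
\]
The bracket is nonnegative because $N$ is convex. By \eqref{wprop} and $Kw\le N$,
\[
N_{qq}|\nabla q|^2\le\frac{2K^2w}{N}\,\frac{|\nabla\Pi|^2}s\le2K\,\frac{|\nabla\Pi|^2}s .
\]
So $-\mathcal Q$ is bounded by the last term of $S$.

Finally, \eqref{wprop} gives
\[
|N_\Omega\,\partial_z(\Pi^2)|\le2\,\frac{w|\Omega|}N\,|\partial_z\Pi|+2\kappa|\nabla w| .
\]
The factor $w|\Omega|/N$ is at most $w\le A$, and it is also at most $|\Omega|/K$.
\end{proof}

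We now subtract the equation of Lemma \ref{lem:virial} from \eqref{sub}. Since $|2z-1|\le1$ in $Q$, the function
\[
h:=N_0-(2z-1)\Omega
\]
is nonnegative. It also vanishes on $\Gamma$, so diffusion can only carry it out of the cell. This removes the viscous boundary terms that we cannot estimate. We set
\[
J(K,T):=\int_0^T\!\!\int\min\Big\{A,\frac{|\Omega|}K\Big\}|\partial_z\Pi|\de t .
\]

\begin{prop}\label{prop:main}
For all $K,\kappa,T>0$,
\begin{equation}\label{main}
\int h(T)+2\int_0^T\|\Pi\|^2\de t\le2\|\Omega^\ini\|_1+K\Phi(0)+2J(K,T)+\mathcal R,
\end{equation}
where
\[
\mathcal R:=\Big(2\kappa+\frac{(\nu-\eta)^2}{2\nu}K\Big)\int_0^TI\de t+2|\nu-\eta|\,K\int_0^T\!\!\int\frac{|\partial_rw|}r\de t .
\]
\end{prop}

\begin{proof}
For $\e>0$ let $h_\e:=N_\e-\e-Y$. This function is smooth, vanishes on $\Gamma$, satisfies $|h_\e|\le2|\Omega|+q$, and tends to $h$ as $\e\to0$. By Lemmas \ref{lem:virial} and \ref{lem:sub},
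\begin{equation}\label{heps}
Dh_\e\le\nu Lh_\e+(\eta-\nu)\Div V_\e+S-G .
\end{equation}

For small $\delta>0$ we use the cutoff $\chi:=\alpha(z)\,\sigma(r^2)$. Here $\alpha$ is smooth and concave on $[0,1]$, vanishes at the endpoints, and equals $1$ on $[\delta,1-\delta]$. If $a=0$ we take $\sigma\equiv1$. If $a>0$ we take $\sigma$ smooth and concave on $[a^2,\infty)$, with $\sigma(a^2)=0$ and $\sigma=1$ on $[a^2+\delta,\infty)$. We can arrange that $|\nabla\chi|\le C/\delta$. Then $0\le\chi\le1$, $\chi=0$ on $\Gamma$, and
\[
\partial_r^2\chi-\frac1r\partial_r\chi+\partial_z^2\chi=4r^2\alpha\sigma''+\alpha''\sigma\le0 .
\]

We multiply \eqref{heps} by $\chi$, integrate over $(0,T)\times Q$, and let $\e\to0$ with $\delta$ fixed. By \eqref{ibp}, dominated convergence and $h\ge0$,
\[
\lim_{\e\to0}\int_0^T\!\!\int\chi\,Lh_\e\de t\le0 .
\]
Moreover
\[
\Big|\int\chi\Div V_\e\Big|=\Big|-\int V_\e\cdot\nabla\chi+2\int\chi\,\frac{(V_\e)_r}r\Big|\le K\int|\nabla w|\,|\nabla\chi|+2K\int\frac{|\partial_rw|}r .
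\]
We arrive at
\begin{align*}
\int\chi h(T)-\int\chi h(0)\le{}&\int_0^T\!\!\int\Big(\chi(S-G)+2|\nu-\eta|K\frac{|\partial_rw|}r\Big)\de t\\
&+\int_0^T\!\!\int\big(h|u|+|\nu-\eta|K|\nabla w|\big)|\nabla\chi|\de t .
\end{align*}

Now let $\delta\to0$, with all other parameters fixed. The gradient $\nabla\chi$ is supported within distance $O(\delta)$ of $\Gamma$. There both $h$ and $\nabla w=\Pi\nabla\Pi/s$ are $O(\delta)$, with rapid decay in $r$. So the last integral tends to zero. We conclude by \eqref{virial}, the bound $\int|\nabla w|\le I$ from Lemma \ref{lem:entropy}, and $h(0)\le2|\Omega^\ini|+K|\Pi^\ini|$.
\end{proof}

When $\nu=\eta$, Lemma \ref{lem:entropy} shows that $\mathcal R\to0$ as $\kappa\to0$. Using either $h\ge0$ or $h\ge Kw-|\Omega|$ at time $T$, we obtain in this case
\begin{align}
2\int_0^T\|\Pi\|^2\de t&\le2\|\Omega^\ini\|_1+K\Phi(0)+2J(K,T),\label{equal1}\\
2\int_0^T\|\Pi\|^2\de t&\le2\|\Omega^\ini\|_1+\|\Omega(T)\|_1+K\big(\Phi(0)-\Phi(T)\big)+2J(K,T).\label{equal2}
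\end{align}

\section{Accelerated merging}\label{sec:merging}

We now bound the right-hand side of \eqref{main} and optimize in $K$. Whenever $\mathcal R$ appears in this section we take $\kappa=\eta^2$. With $\lambda:=\ln\frac1{\nu\eta}>1$, Lemma \ref{lem:entropy} gives
\begin{equation}\label{Ibound}
\int_0^\infty I\de t\le\frac{C\lambda}\eta,\qquad \kappa\int_0^\infty I\de t\le C .
\end{equation}
Both $(\nu-\eta)^2/(\nu\eta)$ and $|\nu-\eta|/\eta$ are at most $|\Pm-\Pm^{-1}|$. Consequently
\begin{equation}\label{Rbound}
\int_0^T\!\!\int\frac{|\partial_rw|}r\de t\le\frac{C\lambda}\eta\qquad\Longrightarrow\qquad\mathcal R\le C+CK\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem A]
Since $|\Omega|\le|\omega|/a$, the Cauchy--Schwarz inequality and \eqref{budgets} give, for every $T$,
\begin{equation}\label{Jcore}
J(K,T)\le\frac{E^{1/2}\,\|\Pi^\ini\|}{2aK\sqrt{\nu\eta}} .
\end{equation}
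If $\nu=\eta$, we insert this in \eqref{equal1}, minimize over $K>0$ and let $T\to\infty$. This proves \eqref{A2}.

In general, Lemma \ref{lem:entropy} gives $\int|\partial_rw|/r\le I/a$. By \eqref{Ibound}, the hypothesis of \eqref{Rbound} holds for every $T$. Proposition \ref{prop:main} then yields
\[
\int_0^\infty\|\Pi\|^2\de t\le C\Big(1+K\Lambda+\frac1{K\sqrt{\nu\eta}}\Big).
\]
We choose $K=\Lambda^{-1/2}(\nu\eta)^{-1/4}$ and note that $\tau\ge1$. This proves the second inequality in \eqref{A1}. The first one holds because $\|\Pi(t)\|$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The unsigned flux through $\Sigma$ is $\int_\Sigma|\Pi|\de m\le m(\Sigma)^{1/2}\|\Pi\|$, and $m(X_t(\Sigma))=m(\Sigma)$. This gives $i)$. For $ii)$ we use \eqref{energy} and the equality in \eqref{casimir}:
\[
\eta\int_0^t\|\curl b\|^2\de t'\ge a^2\eta\int_0^t\|\nabla\Pi\|^2\de t'=\frac{a^2}2\big(\|\Pi^\ini\|^2-\|\Pi(t)\|^2\big).
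\]
It remains to apply \eqref{A1} and $\|\Pi^\ini\|\ge\|b^\ini\|/R$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $\tau\ge1$, the claim is trivial for $t\le1$. We fix $1\le T\le1/\eta$ and argue in three steps.

\medskip
\noindent\underline{\em Step 1} The source term.

\smallskip
For $\ell>0$ we use the first entry of the minimum on $\{r<\ell\}$ and the second on $\{r>\ell\}$. This gives
\[
\Big\|\min\Big\{A,\frac{|\Omega|}K\Big\}\Big\|^2\le\frac{A^2\ell^2}2+\frac{\|\omega\|^2}{K^2\ell^2}.
\]
The infimum of the right-hand side over $\ell$ is $\sqrt2A\|\omega\|/K$. By the Cauchy--Schwarz inequality and \eqref{budgets},
\begin{equation}\label{Jaxis}
J(K,T)\le\frac C{K^{1/2}}\Big(\int_0^T\|\omega\|\de t\Big)^{1/2}\Big(\int_0^T\|\partial_z\Pi\|^2\de t\Big)^{1/2}\le\frac{C\,T^{1/4}}{K^{1/2}\,\nu^{1/4}\eta^{1/2}} .
\end{equation}

\medskip
\noindent\underline{\em Step 2} The remainder.

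\smallskip
This step is needed only if $\nu\neq\eta$. We first prove a crude bound near the axis. Let $\Delta=L-\frac2r\partial_r$ be the Laplacian of $\mathcal D_0$. Integration by parts gives
\[
\int L\Pi\,\Delta\Pi=\|\Delta\Pi\|^2+2\Big\|\frac{\partial_r\Pi}r\Big\|^2+\int_0^1(\partial_z\Pi)^2(0,z)\de z .
\]
By symmetry, the next integrals may be computed on $\mathcal D_0$ in Cartesian coordinates. Since $\dive u=0$,
\[
\int(u\cdot\nabla\Pi)\,\Delta\Pi=-\sum_{i,j}\int\partial_ju_i\,\partial_i\Pi\,\partial_j\Pi=\sum_{i,j}\int\Pi\,\partial_ju_i\,\partial_i\partial_j\Pi\le A\|\omega\|\,\|\Delta\Pi\| .
\]
Testing the equation for $\Pi$ with $-\Delta\Pi$, we therefore find
\[
\frac12\ddt\|\nabla\Pi\|^2+2\eta\Big\|\frac{\partial_r\Pi}r\Big\|^2\le\frac{A^2}{4\eta}\|\omega\|^2,
\qquad\text{hence}\qquad
\int_0^\infty\Big\|\frac{\partial_r\Pi}r\Big\|^2\de t\le\frac C{\nu\eta^2}.
\]

Now we split $Q$ at $r=\nu\eta$ and at $r=1$. In the middle region we use $|\partial_rw|^2\le A|\nabla\Pi|^2/s$ and $\int_{\{\nu\eta<r<1\}}r^{-2}\de m=\lambda$. In the outer region we use Lemma \ref{lem:entropy}. We obtain
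\[
\int\frac{|\partial_rw|}r\le\nu\eta\Big\|\frac{\partial_r\Pi}r\Big\|+(A\lambda I)^{1/2}+I\le\nu\eta\Big\|\frac{\partial_r\Pi}r\Big\|+A\lambda+2I .
\]
Since $T\le1/\eta$, the time integral of the right-hand side is at most $C(\nu/\eta)^{1/2}+C\lambda/\eta\le C\lambda/\eta$. Thus \eqref{Rbound} applies.

\medskip
\noindent\underline{\em Step 3} Conclusion.

\smallskip
Let $W:=T^{1/4}\nu^{-1/4}\eta^{-1/2}\ge1$. Proposition \ref{prop:main}, the two previous steps and the monotonicity of $\|\Pi\|$ give
\[
T\,\|\Pi(T)\|^2\le C\big(1+K\Lambda+K^{-1/2}W\big).
\]
With $K=(W/\Lambda)^{2/3}$ the right-hand side is at most $C\Lambda^{1/3}W^{2/3}=C\,\tau^{5/6}T^{1/6}$. This is \eqref{B1}.
\end{proof}

\begin{rem}
The reversal of the field is essential, with or without the core. If $\Pi^\ini$ depends only on $r$ and $u^\ini=0$, the Lorentz force is a gradient. The fluid then stays at rest, and $\|\Pi(t)\|^2$ changes only by $O(\eta t)$.
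\end{rem}

\begin{rem}
Suppose that, in addition, $B$ and $u_r$ are even and $u_z$ is odd about $z=\frac12$. The restriction of the solution to $\{|z|<\frac12\}$ is then a flow between two slippery, perfectly conducting plates, with a single plane of reversal. Theorems A, B and C therefore cover the merging of two opposite flux rings between such plates.
\end{rem}

\begin{rem}
The only loss in Theorem B comes from the fact that the energy controls $\omega$ and not $\omega/r$. If $\nu=\eta$ and $\eta\int_0^\infty\|\Omega\|^2\de t$ stays bounded as $\eta\to0$, then $J\le C/(K\eta)$, and \eqref{equal1} gives the time $\eta^{-1/2}$ for $a=0$ as well. We do not know whether this bound holds.
\end{rem}

\section{Annihilation of flux}\label{sec:ann}

Throughout this section $\nu=\eta$. In order to use \eqref{equal2}, we need to know that little vorticity is left at a well-chosen final time.

\begin{lem}\label{lem:L1}
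For $0\le t\le1/\eta$ we have $\|\Omega(t)\|_1\le C+C|\ln\eta|^{1/2}\|\omega(t)\|$.
\end{lem}

\begin{proof}
Let $\beta(y)=\sqrt{y^2+\e^2}-\e$, and multiply the first equation in \eqref{red} by $r^2\beta'(\Omega)$. By \eqref{ibp} we have $\int r^2L\beta(\Omega)=0$, so the viscous term is nonpositive. Letting $\e\to0$ and using \eqref{energy}, we get
\[
\int r^2|\Omega(t)|\le C+2\int_0^t\big(\|u\|\,\|\omega\|+\|B\|\,\|r\partial_z\Pi\|\big)\de t'\le C+C\sqrt{t/\eta}\le\frac C\eta .
\]
By \eqref{OmL2}, we also have $\|\Omega(t)\|\le C/\eta$. Splitting $Q$ at $r=\eta$ and at $r=\eta^{-1/2}$ gives
\[
\|\Omega\|_1\le\eta\|\Omega\|+\big(\tfrac32|\ln\eta|\big)^{1/2}\|\omega\|+\eta\int r^2|\Omega| ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $\eta$ so small that $2\vartheta\tau\le1/\eta$. By \eqref{budgets}, there is $T\in[\vartheta\tau,2\vartheta\tau]$ with $\|\omega(T)\|^2\le E/(2\eta\vartheta\tau)$. Since $\tau\ge\eta^{-1/2}$, Lemma \ref{lem:L1} gives
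\[
2\|\Omega^\ini\|_1+\|\Omega(T)\|_1\le C_\vartheta\,\eta^{-1/4}|\ln\eta|^{1/2}\le C_\vartheta\,\eta^{1/4}|\ln\eta|^{1/2}\,\tau .
\]
We take $K=k\tau$ with $k\ge1$. If $a>0$, then \eqref{Jcore} and $\tau^2=1/\eta$ give $J\le C\tau/k$. If $a=0$, then \eqref{Jaxis} and $\tau^{5/4}=\eta^{-3/4}$ give $J\le C_\vartheta\,\tau k^{-1/2}$. We insert these bounds in \eqref{equal2} and divide by $\tau$. Since $\|\Pi\|$ and $\Phi$ are nonincreasing,
\[
2\vartheta\,\|\Pi(\vartheta\tau)\|^2\le C_\vartheta\,\eta^{1/4}|\ln\eta|^{1/2}+C_\vartheta\,k^{-1/2}+k\big(\Phi(0)-\Phi(2\vartheta\tau)\big).
\]
We fix first $k$ and then $\eta_0$ so that each of the first two terms on the right is at most $\vartheta\delta^2/2$. If $\|\Pi(\vartheta\tau)\|>\delta$, it follows that $\Phi(0)-\Phi(2\vartheta\tau)\ge\vartheta\delta^2/k=:c$.
\end{proof}

\begin{rem}
Let $a=0$ and $B^\ini\ge0$ in $Q$. Then $\Pi\ge0$ in $Q$ for all times, and integrating its equation gives
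\[
-\ddt\Phi=\eta\int_0^\infty\big(\partial_zB(r,0)-\partial_zB(r,1)\big)\de r+2\eta\int_0^1\Pi(0,z)\de z .
\]
The last term removes at most $2A\eta t$, which is negligible for $t$ of order $\tau$. So the flux lost in Theorem C is annihilated on the two planes across which the field reverses.
\end{rem}

\end{document}
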